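# A Short Proof of Stabilizability of Linear Systems Over Gaussian Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-square stabilization of a noisy multi-dimensional linear plant over a scalar Gaussian channel is revisited. A theorem of Zaidi, Oechtering, Yüksel and Skoglund states that a linear time varying policy, sending one scalar component at a time, stabilizes the plant whenever $\log|\det A|$ is below the channel capacity. A short and complete proof is given. The sensor always sends the component with the largest mean-square error, and one determinant inequality shows that the error stays bounded. No canonical form, division of time among the modes, Riccati convergence theorem or feedback link is used. The same argument yields sufficient conditions for stabilization over non-orthogonal half-duplex and full-duplex relay networks.

## I. Introduction

An unstable plant can be controlled over a noisy channel only if the channel removes uncertainty as fast as the plant creates it. For a scalar plant and a Gaussian channel, this balance is a one-line recursion for the error variance. For a multi-dimensional plant it is a statement about the determinant of the error covariance, and a bounded determinant does not make a matrix bounded. Existing linear schemes deal with this difficulty through the eigenstructure of the plant. This paper shows that it is enough to add a fixed matrix to the covariance before taking the determinant.

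### A. Problem Formulation

We use the model of [1]. The plant is

$$X_{t+1}=AX_t+BU_t+W_t, \tag{1}$$

with $X_t\in\mathbb R^n$, $U_t\in\mathbb R^m$ and $(A,B)$ controllable. As in [1], every eigenvalue of $A$ has modulus at least one; Remark 3.2 covers stable modes. The noise $\{W_t\}$ is zero-mean white Gaussian with covariance $K_W\succeq0$. The initial state has finite differential entropy and a known, finite second moment matrix $\Sigma_0=\mathbb E[X_0X_0^\top]$. Since $X_0$ has a density, $\Sigma_0\succ0$.

Write $X_{[0,t]}=(X_0,\dots,X_t)$. The encoder sends $S_t=f_t(X_{[0,t]},U_{[0,t-1]})$ subject to $\lim_{T\to\infty}\frac1T\sum_{t<T}\mathbb E[S_t^2]\le P$. The controller receives $R_t$ and applies $U_t=\pi_t(R_{[0,t]})$. In particular, the encoder does not observe the channel outputs. The *scalar Gaussian channel* is

$$R_t=S_t+Z_t,\qquad \mathcal C=\tfrac12\log(1+P/N),$$

where $\{Z_t\}$ is white with law $\mathcal N(0,N)$ and $\mathcal C$ is the capacity. The initial state and all noise variables are mutually independent.

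**Definition 1.1.** The system is *mean square stable* if $\sup_t\mathbb E\|X_t\|^2<\infty$.

### B. Literature Review

Sending a scaled estimation error over a Gaussian channel goes back to Schalkwijk and Kailath [2]. Bansal and Başar [3] showed that linear policies are optimal for first order plants. Braslavsky, Middleton and Freudenberg [4] obtained the signal-to-noise threshold for time invariant schemes. Sahai and Mitter [5], [6] treated scalar and vector plants through anytime coding.

The theorem proved here is [1, Theorem 6.1]. The argument in [1] puts $A$ in Jordan form, gives each mode a prescribed share of the time, and handles the coupling between modes with a fixed point lemma. It is carried out for a two-dimensional example with invertible $B$. The general case is outlined, with the channel output available to the encoder. Periodic schemes for parallel channels are developed in [7].

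The shortest other argument we know is that of Han, Sabag, Kostina and Hassibi [8], [9], for a channel with output feedback. They reduce a Riccati equation to a Lyapunov equation, solve it in the eigenbasis of $A$, and apply the rank-one determinant identity that we also use. Their main text treats distinct unstable eigenvalues, none on the unit circle, and they indicate an extension to Jordan blocks. Jin, Li, Hara and Chen [10] characterize time invariant coding over parallel channels when each unstable eigenvalue has geometric multiplicity one. Some restriction of this kind is unavoidable for a fixed scalar measurement, which always leaves a mode of $A=2I_2$ unobserved [1, Remark 6.2]. These arguments therefore do not give the theorem for every $A$.

Three of our ingredients are borrowed. Serving the largest error first is a familiar scheduling rule [11], and greedy schedules for Kalman filters without a power constraint are studied in [12]. Following a regularized determinant through rank-one updates is the device of the elliptical potential lemma [13]. Returning channel outputs to the encoder through the control action is an idea of [5].

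### C. Main Contributions

- Sec. III proves [1, Theorem 6.1] in full. Repeated, complex and unit-modulus eigenvalues need no separate treatment, $B$ need not be invertible, and no channel feedback is assumed. The new step is Lemma 3.1. Beyond elementary linear algebra, the proof uses only that a controllable pair admits a stabilizing gain.
- Sec. IV derives from the same lemma the half-duplex condition of [1, Theorem 5.2], directly for multi-dimensional plants. It also proves the full-duplex condition in the presence of process noise, which [1] left open.

Sec. II recalls the matching converse. Sec. III can be read on its own.

## II. Necessary Condition for Stabilization

Let $\bar X_t$ denote the state of (1) under zero control. The following known bound [1, Theorem 2.1], [14] shows that the threshold in Sec. III cannot be improved.

**Theorem 2.1.** If (1) is mean square stable over a Gaussian channel or relay network, then

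$$\log|\det A|\le\liminf_{T\to\infty}\frac1T\sum_{t=0}^{T-1}I\big(\bar X_{[0,t]};R_t\,\big|\,R_{[0,t-1]}\big).$$

For the scalar Gaussian channel, the right-hand side is at most $\mathcal C$.

*Proof:* See Appendix A. ∎

## III. Noisy Multi-dimensional Systems

**Theorem 3.1.** If $\log|\det A|<\mathcal C$, then (1) can be mean square stabilized over the scalar Gaussian channel. This is achieved by a linear time varying policy that encodes one scalar component of the state at each time.

Put $\rho=N/(P+N)$, so that the hypothesis reads $\rho\det(A)^2<1$. The policy follows a deterministic schedule, computed in advance from $\Sigma_0$. Given $\Sigma_t$, let $s_t$ be its largest diagonal entry. Let $e_t$ be the standard basis vector of the first position where this entry occurs, and set

$$v_t=\frac{\Sigma_te_t}{\sqrt{s_t}},\qquad \Sigma_t^+=\Sigma_t-(1-\rho)v_tv_t^\top,\qquad \Sigma_{t+1}=A\Sigma_t^+A^\top+K_W. \tag{2}$$

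**Lemma 3.1.** Suppose that $A$ has no eigenvalue in the open unit disc, $K_W\succeq0$, $\Sigma_0\succ0$ and $0<\rho<\det(A)^{-2}$. Then the matrices $\Sigma_t$ in (2) are positive definite and bounded.

*Proof:* The Cauchy–Schwarz inequality gives $v_tv_t^\top\preceq\Sigma_t$. Hence $\Sigma_t^+\succeq\rho\Sigma_t$, and positive definiteness follows by induction.

Choose $\theta>1$ so that $\kappa:=\theta^n\det(A)^2$ satisfies $\kappa\rho<1$. Since $\theta^{-1/2}A^{-1}$ has spectral radius less than one, we can define

$$G:=\sum_{k\ge1}\theta^{-k}A^{-k}(K_W+I)(A^{-k})^\top\succ0 .$$

Shifting the index shows that $G+K_W\preceq\theta AGA^\top$. Let $g$ be the largest diagonal entry of $G$, and put $Q_t=G+\Sigma_t$. Then

$$
\begin{aligned}
\det Q_{t+1}&\overset{(a)}{\le}\det\big(\theta A(G+\Sigma_t^+)A^\top\big)\\
&\overset{(b)}{=}\kappa\big(1-(1-\rho)\,v_t^\top Q_t^{-1}v_t\big)\det Q_t\\
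&\overset{(c)}{\le}\kappa\,\frac{g+\rho s_t}{g+s_t}\,\det Q_t .
\end{aligned} \tag{3}
$$

Here $(a)$ follows from $G+K_W\preceq\theta AGA^\top$ and $\theta>1$; $(b)$ is the identity $\det(Q-uu^\top)=(1-u^\top Q^{-1}u)\det Q$; and $(c)$ follows from the Cauchy–Schwarz inequality

$$s_t=(e_t^\top v_t)^2\le(e_t^\top Q_te_t)(v_t^\top Q_t^{-1}v_t)\le(g+s_t)\,v_t^\top Q_t^{-1}v_t .$$

The factor multiplying $\det Q_t$ in the last line of (3) is at most $\kappa$, and it tends to $\kappa\rho<1$ as $s_t\to\infty$. So there is a constant $s^\star$ such that $\det Q_{t+1}\le\det Q_t$ whenever $s_t\ge s^\star$. If instead $s_t<s^\star$, all diagonal entries of $Q_t$ are at most $g+s^\star$, and Hadamard's inequality gives $\det Q_{t+1}\le\kappa(g+s^\star)^n$. Thus

$$\det Q_t\le\max\{\det Q_0,\ \kappa(g+s^\star)^n\}\quad\text{for all }t .$$

The eigenvalues of $Q_t$ are at least $\lambda_{\min}(G)>0$ and their product is bounded. Therefore each of them is bounded, and so is $\Sigma_t\preceq Q_t$. ∎

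*Proof of Theorem 3.1:* Fix a gain $F$ such that $A+BF$ has spectral radius less than one, and any unit vector $b\in\mathbb R^m$. The controller keeps an estimate $\hat X_t$, with $\hat X_0=0$ and error $\tilde X_t=X_t-\hat X_t$. The policy is

$$
\begin{aligned}
&\text{encoder:}&&\xi_t=e_t^\top\tilde X_t/\sqrt{s_t},&&S_t=\sqrt P\,\xi_t,\\
&\text{controller:}&&\hat\xi_t=\sqrt P\,R_t/(P+N),&&U_t=F\hat X_t+bR_t,\\
&\text{update:}&&\hat X_{t+1}=A\hat X_t+BU_t+Av_t\hat\xi_t .
\end{aligned} \tag{4}
$$

*Admissibility.* If the encoder knows $\hat X_t$, then on seeing $U_t$ it recovers $R_t=b^\top(U_t-F\hat X_t)$ and computes $\hat X_{t+1}$. By induction, $\hat X_t$ is a linear function of $U_{[0,t-1]}$. So (4) is linear, and each node uses only the information it is allowed.

*The error.* We show by induction that $\mathbb E[\tilde X_t\tilde X_t^\top]=\Sigma_t$, which holds at $t=0$. If it holds at $t$, then $\mathbb E[\xi_t^2]=1$ and $\mathbb E[\tilde X_t\xi_t]=v_t$. Since $Z_t$ is independent of $\tilde X_t$,

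$$\mathbb E[\hat\xi_t^2]=1-\rho,\qquad\mathbb E[\tilde X_t\hat\xi_t]=(1-\rho)v_t . \tag{5}$$

Hence $\tilde X_t-v_t\hat\xi_t$ has second moment matrix $\Sigma_t^+$. By (1) and (4),

$$\tilde X_{t+1}=A(\tilde X_t-v_t\hat\xi_t)+W_t,$$

whose second moment matrix is $\Sigma_{t+1}$. This completes the induction. In particular $\mathbb E[S_t^2]=P$ at every time, and by Lemma 3.1 the error is bounded in mean square.

*The state.* The estimate satisfies

$$\hat X_{t+1}=(A+BF)\hat X_t+\big(BbR_t+Av_t\hat\xi_t\big).$$

The input in parentheses is bounded in mean square, because $\mathbb E[R_t^2]=P+N$ and $\|v_t\|^2\le\|\Sigma_t\|$. Since $\sum_k\|(A+BF)^k\|<\infty$, the triangle inequality in $L^2$ bounds $\hat X_t$. Hence $X_t=\hat X_t+\tilde X_t$ is bounded in mean square. ∎

**Remark 3.1.** If $B$ is invertible, one may use $U_t=-B^{-1}Av_t\hat\xi_t$ instead. Then $\hat X_t=0$ for all $t$. Both ends become memoryless, and the encoder sends a scaled coordinate of $X_t$ itself.

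**Remark 3.2.** If $A$ also has stable eigenvalues, split the state along the stable and unstable invariant subspaces, and apply (4) to the unstable part. The control is bounded in mean square, so the stable part is too. The condition becomes $\sum_i\log\max\{1,|\lambda_i|\}<\mathcal C$, where the $\lambda_i$ are the eigenvalues of $A$.

## IV. Non-orthogonal Network

We now add $L$ relays. When listening, relay $i$ receives $Y_t^i=S_t+Z_{r,t}^i$. It transmits a function $S_{r,t}^i$ of its past observations, and the controller receives

$$R_t=hS_t+\sum_{i=1}^Lh_iS_{r,t}^i+Z_{d,t}.$$

The noises are independent, white and Gaussian, with variances $N_r^i$ and $N_d>0$. Relay $i$ has an average power budget $P_r^i$, where $\sum_iP_r^i\le P_R$. Each node can reverse the sign of what it sends or receives, so we take $h,h_i\ge0$.

The only property of the channel needed in Sec. III was that it conveys one scalar with a given error. This suggests the following definition.

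**Definition 4.1.** A *$(\tau,\rho)$ protocol* is a fixed linear transmission rule on a block of $\tau$ slots. The encoder starts with a scalar $\xi$, independent of the block's noises, with $\mathbb E[\xi^2]=1$. It may use $\xi$ and the earlier outputs of the block, and each relay may use its own earlier observations in the block. The power constraints hold on average over the block. The linear least-squares estimate $\hat\xi$ of $\xi$ from the block's outputs has mean-square error $\rho>0$.

**Proposition 4.1.** If the network has a $(\tau,\rho)$ protocol and $\log|\det A|<\frac1{2\tau}\log\frac1\rho$, then a linear policy stabilizes (1) in mean square.

*Proof:* Run (2) with $A^\tau$ in place of $A$ and $\sum_{j<\tau}A^jK_W(A^j)^\top$ in place of $K_W$. Lemma 3.1 applies. In block $k$, use the protocol on $\xi_k=e_k^\top\tilde X_{k\tau}/\sqrt{s_k}$. Keep the control $U_t=F\hat X_t+bR_t$, so that the encoder again learns the outputs. Update $\hat X_{t+1}=A\hat X_t+BU_t$, adding $A^\tau v_k\hat\xi_k$ in the last slot of the block. Then

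$$\tilde X_{(k+1)\tau}=A^\tau(\tilde X_{k\tau}-v_k\hat\xi_k)+\sum_{j<\tau}A^jW_{(k+1)\tau-1-j}.$$

By linearity and the orthogonality principle, $\hat\xi_k$ equals $(1-\rho)\xi_k$ plus a combination of the block's noises, and $\mathbb E[\hat\xi_k^2]=1-\rho$. So (5) holds for $\tilde X_{k\tau}$ and $\hat\xi_k$, and the same induction shows that $\tilde X_{k\tau}$ has second moment matrix $\Sigma_k$.

Within a block, the error follows $\tilde X_{t+1}=A\tilde X_t+W_t$ for at most $\tau-1$ steps, so it is bounded in mean square at all times. The second moment of $R_t$ is periodic, and $\hat X_t$ is bounded as before. ∎

### A. Non-orthogonal Half-duplex Network

The slots alternate between two phases. In the first, the relays listen and the encoder uses power $2\beta P$, where $0<\beta\le1$. In the second, the encoder uses power $2(1-\beta)P$ and relay $i$ uses power $2P_r^i$. Define

$$\rho_1=\frac{N_d}{2h^2\beta P+N_d},\qquad a_i=\sqrt{\frac{2P_r^i}{2\beta P+N_r^i}},\qquad\tilde N=N_d+\sum_ih_i^2a_i^2N_r^i,$$

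$$\tilde M=\Big(h\sqrt{2(1-\beta)P}+\sqrt{2\beta P\rho_1}\sum_ih_ia_i\Big)^2 .$$

**Theorem 4.1.** A linear policy stabilizes (1) in mean square over the half-duplex network if, for some admissible $\beta$ and $\{P_r^i\}$,

$$\log|\det A|<\frac14\log\Big(1+\frac{2h^2\beta P}{N_d}\Big)+\frac14\log\Big(1+\frac{\tilde M}{\tilde N}\Big).$$

*Proof:* See Appendix B. ∎

**Remark 4.1.** For $n=1$ this is [1, Theorem 5.2]. We use the same relaying rule, which [1] adapted from Bross and Wigger [15]. The difference is that the transmitted scalar is frozen during a block. Process noise then never enters the channel computation, and the nonlinear variance recursion of [1] does not arise.

### B. Non-orthogonal Full-duplex Network

Here the relays may listen and transmit in every slot. Define

$$a_i=\sqrt{\frac{P_r^i}{P+N_r^i}},\qquad a=h\sqrt P,\qquad c=\sqrt P\sum_ih_ia_i,\qquad\tilde N=N_d+\sum_ih_i^2a_i^2N_r^i .$$

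The left-hand side of

$$\eta^2\big(\tilde N+(a+c\eta)^2\big)=\tilde N \tag{6}$$

is strictly increasing on $[0,1]$, from zero to at least $\tilde N$. So (6) has a unique root $\eta^\star\in(0,1]$.

**Theorem 4.2.** A linear policy stabilizes (1) in mean square over the full-duplex network if, for some admissible $\{P_r^i\}$,

$$\log|\det A|<\frac12\log\Big(1+\frac{(a+c\eta^\star)^2}{\tilde N}\Big).$$

*Proof:* See Appendix C. ∎

**Remark 4.2.** This condition appears in [1, Theorem 5.4] for scalar plants with $W_t=0$, and is expected there to remain sufficient with process noise. The quartic printed in [1] has leading coefficient $c$ where (6) has $c^2$, which we take to be a misprint.

## V. Conclusions

The capacity condition for linear stabilization over a scalar Gaussian channel follows from the single inequality (3). When the error is large, sending its largest component reduces $\det(G+\Sigma_t)$ by more than the plant and its noise can increase it. The matrix $G$ absorbs the process noise and turns a bound on the determinant into a bound on the error. For relay networks, the argument reduces the search for sufficient conditions to the transmission of one scalar over a finite block.

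## Appendix

### A. Proof of Theorem 2.1

The argument is standard. Let $\mathbb E\|X_t\|^2\le M$ for all $t$, write $R=R_{[0,T-1]}$ and $W=W_{[0,T-1]}$, and let $\mathsf h$ denote differential entropy. Then

$$
\begin{aligned}
\sum_{t<T}I\big(\bar X_{[0,t]};R_t\,|\,R_{[0,t-1]}\big)&\overset{(a)}{=}I(X_0,W;R)\overset{(b)}{\ge}\mathsf h(X_0)-\mathsf h(X_0|R,W)\\
&\overset{(c)}{=}\mathsf h(X_0)+T\log|\det A|-\mathsf h(X_T|R,W)\\
&\overset{(d)}{\ge}\mathsf h(X_0)+T\log|\det A|-\tfrac n2\log(2\pi eM/n).
\end{aligned}
$$

Step $(a)$ is the chain rule: $\bar X_{[0,t]}$ and $(X_0,W_{[0,t-1]})$ determine each other, and $W_{[t,T-1]}$ is independent of $(\bar X_{[0,t]},R_{[0,t]})$. Step $(b)$ uses $I(X_0,W;R)\ge I(X_0;R|W)$ and the independence of $X_0$ and $W$. Step $(c)$ holds because $X_T-A^TX_0$ is a function of $(R,W)$. Step $(d)$ drops the conditioning and uses the Gaussian maximum entropy bound. Dividing by $T$ gives the first claim.

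For the scalar channel, the $t$-th summand is at most $\mathsf h(R_t)-\mathsf h(Z_t)\le\frac12\log(1+\mathbb E[S_t^2]/N)$. Concavity of the logarithm and the power constraint give the second claim. ∎

### B. Proof of Theorem 4.1

We construct a protocol with $\tau=2$. If the first phase falls on odd times, as in [1], leave time zero idle and start from $X_1$.

In slot 1 the encoder sends $\sqrt{2\beta P}\,\xi$. The linear least-squares estimate $\hat\xi'$ of $\xi$ from $R_1$ leaves an error $\epsilon=\xi-\hat\xi'$ with $\mathbb E[\epsilon^2]=\rho_1$. In slot 2 the encoder sends $\sqrt{2(1-\beta)P/\rho_1}\,\epsilon$, and relay $i$ sends $a_iY_1^i$. All power constraints are met. Removing the part of $R_2$ that the controller already knows gives

$$R_2-\sqrt{2\beta P}\Big(\sum_ih_ia_i\Big)\hat\xi'=\sqrt{\tilde M/\rho_1}\;\epsilon+\tilde Z,\qquad\tilde Z=Z_{d,2}+\sum_ih_ia_iZ_{r,1}^i .$$

The noise $\tilde Z$ has variance $\tilde N$ and is independent of $(\xi,R_1)$. The displayed observation is therefore orthogonal to $R_1$, and it reduces the error to $\rho=\rho_1\tilde N/(\tilde M+\tilde N)$. Proposition 4.1 completes the proof. ∎

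### C. Proof of Theorem 4.2

Let $\epsilon_j$ be the error of the linear least-squares estimate of $\xi$ from $R_1,\dots,R_j$, with $\epsilon_0=\xi$. Put $\sigma_j^2=\mathbb E[\epsilon_j^2]$ and $\eta_j=\sigma_j/\sigma_{j-1}$. In slot $j$ the encoder sends $\sqrt P\,\epsilon_{j-1}/\sigma_{j-1}$. Relay $i$ is silent in slot 1 and sends $a_iY_{j-1}^i$ in slot $j\ge2$. The power constraints hold, and for $j\ge1$,

$$R_{j+1}-c\,\frac{\epsilon_{j-1}-\epsilon_j}{\sigma_{j-1}}=(a+c\eta_j)\frac{\epsilon_j}{\sigma_j}+\tilde Z_{j+1},\qquad\tilde Z_{j+1}=Z_{d,j+1}+\sum_ih_ia_iZ_{r,j}^i .$$

The subtracted term is linear in $R_1,\dots,R_j$. The noise $\tilde Z_{j+1}$ has variance $\tilde N$ and is independent of $(\xi,R_1,\dots,R_j)$. As in Appendix B,

$$\log\eta_{j+1}=\psi(\log\eta_j),\qquad\psi(u):=-\tfrac12\log\big(1+(a+ce^u)^2/\tilde N\big),$$

with natural logarithms. The map $\psi$ sends $(-\infty,0]$ into itself, and on this interval

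$$|\psi'(u)|=\frac{ce^u(a+ce^u)}{\tilde N+(a+ce^u)^2}\le\frac{(a+c)^2}{\tilde N+(a+c)^2}<1 .$$

So $\psi$ is a contraction, and by (6) its fixed point is $\log\eta^\star$. Hence $\eta_j\to\eta^\star$.

Stopping after $\tau$ slots gives a protocol with $\rho=\prod_{j\le\tau}\eta_j^2$. As $\tau\to\infty$,

$$\frac1{2\tau}\log\frac1\rho\;\longrightarrow\;-\log\eta^\star=\frac12\log\Big(1+\frac{(a+c\eta^\star)^2}{\tilde N}\Big).$$

Proposition 4.1 therefore applies for all large $\tau$. ∎

## References

[1] A. A. Zaidi, T. J. Oechtering, S. Yüksel and M. Skoglund, "Stabilization of linear systems over Gaussian networks," arXiv:1307.7533, 2013.

[2] J. P. M. Schalkwijk and T. Kailath, "A coding scheme for additive noise channels with feedback, I: No bandwidth constraint," *IEEE Trans. Inf. Theory*, vol. 12, 1966.

[3] R. Bansal and T. Başar, "Simultaneous design of measurement and control strategies for stochastic systems with feedback," *Automatica*, vol. 25, 1989.

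[4] J. H. Braslavsky, R. H. Middleton and J. S. Freudenberg, "Feedback stabilization over signal-to-noise ratio constrained channels," *IEEE Trans. Autom. Control*, vol. 52, 2007.

[5] A. Sahai and S. Mitter, "The necessity and sufficiency of anytime capacity for stabilization of a linear system over a noisy communication link, Part I: Scalar systems," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[6] A. Sahai and S. Mitter, "The necessity and sufficiency of anytime capacity for stabilization of a linear system over a noisy communication link, Part II: Vector systems," arXiv:cs/0610146, 2006.

[7] A. A. Zaidi, S. Yüksel, T. J. Oechtering and M. Skoglund, "On the tightness of linear policies for stabilization of linear systems over Gaussian networks," *Systems & Control Letters*, vol. 88, 2016.

[8] B. Han, O. Sabag, V. Kostina and B. Hassibi, "Coded Kalman filtering over Gaussian channels with feedback," arXiv:2310.11747, 2023.

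[9] B. Han, V. Kostina, B. Hassibi and O. Sabag, "Coded Kalman filtering over MIMO Gaussian channels with feedback," arXiv:2406.17196, 2024.

[10] S. Jin, J. Li, S. Hara and W. Chen, "Linear coding of LTI sources over vector Gaussian channels: A majorization approach," arXiv:2608.29511, 2026.

[11] G. C. Walsh and H. Ye, "Scheduling of networked control systems," *IEEE Control Systems Magazine*, vol. 21, 2001.

[12] A. B. Asghar, S. T. Jawaid and S. L. Smith, "A complete greedy algorithm for infinite-horizon sensor scheduling," *Automatica*, vol. 81, 2017.

[13] Y. Abbasi-Yadkori, D. Pál and C. Szepesvári, "Improved algorithms for linear stochastic bandits," in *Advances in Neural Information Processing Systems*, 2011.

[14] S. Yüksel, "Characterization of information channels for asymptotic mean stationarity and stochastic stability of non-stationary/unstable linear systems," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

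[15] S. I. Bross and M. A. Wigger, "On the relay channel with receiver–transmitter feedback," *IEEE Trans. Inf. Theory*, vol. 55, 2009.
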